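\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\rE}{\mathrm E}
\newcommand{\bI}{\mathbb I}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bm}{\mathbf{mult}}
\newcommand{\Ksp}{\mathrm K_0^{\mathrm{sp}}}
\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{Im}
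\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\ts}{ts}
\DeclareMathOperator{\pr}{pr}

\title[Bases and finite resolutions for order-embeddings]{Bases and finite resolutions for invariants defined by order-embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A persistence module over a finite poset can be studied by restricting it to a family of subposets and decomposing the restrictions. Amiot, Br\"ustle and Hanson showed that intermediate extensions of indecomposable modules form a basis of the resulting invariant when the subposets are copies of a three-element zigzag or of a commutative square, under a covering condition. We prove this for every family of subposets, with no covering condition and no restriction on the representation type. Left and right Kan extensions give two more bases.

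We then show that the associated exact structure always has finite global dimension, which these authors had left open. Over a $d$-dimensional grid we obtain bounds independent of the size of the grid. For the family of subgrids of shape $m_1\times\dots\times m_d$, a cellular resolution gives the sharp bound $m_1+\dots+m_d$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting}

A persistence module over a finite totally ordered set is determined by its barcode. Over most other posets, including large grids, the indecomposable modules cannot be classified, and topological data analysis has to rely on incomplete invariants. See \cite{BBS} for a recent survey.

Amiot, Br\"ustle and Hanson \cite{ABH} developed a general way to produce such invariants. They fix a representation-finite poset $\cX$ and a set $\rE$ of order-embeddings $f:\cX\to\cP$. To a $\cP$-module $M$ they attach the multiplicities of the indecomposable summands of all the restrictions $f^*M$. For connected $\cP$, the embeddings of a point give the dimension vector, and those of a two-element chain give the rank invariant.

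A \emph{basis} of an invariant is a set of indecomposable modules such that every module has the same invariant as exactly one integer combination of them. This combination plays the role of a signed barcode. Botnan, Oppermann and Oudot \cite{BOO} found two bases of the rank invariant, the rectangles and the hooks. It was observed in \cite{ABH} that these are the two-element case of the sets
\[
\cR=\{\Theta_fU\mid f\in\rE,\ U\in\Ind\cX\}\qquad\text{and}\qquad\cH=\{f_!U\mid f\in\rE,\ U\in\Ind\cX\}.
\]
Here $f_!$ and $f_*$ are the left and right adjoints of $f^*$, and the \emph{intermediate extension} $\Theta_fU$ is the image of the canonical map $f_!U\to f_*U$. Consider the posets
\[
\cX_3'=\{2\leftarrow1\rightarrow3\}\qquad\text{and}\qquad\cX_3''=\{1\rightarrow3\leftarrow2\}.
\]
Beyond the rank invariant, the results of \cite{ABH} on $\cR$ and $\cH$ are as follows.
\begin{itemize}
\item The set $\cR$ is a basis if $\cX$ is $\cX_3'$ or $\cX_3''$, the poset $\cP$ is connected, $\rE$ consists of all embeddings, and every pair $a<b$ lies in the image of one of them \cite[Theorem~1.1]{ABH}. The same holds for the commutative square under a stronger covering condition \cite[Theorem~5.17]{ABH}.
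\item The set $\cH$ is a basis if the embeddings cover $\cP$ and there is no cycle of nonzero non-isomorphisms in $\cH$. The latter condition holds for $\cX_3'$ and $\cX_3''$ \cite[Propositions~4.14 and~4.15]{ABH}.
\item If the embeddings cover $\cP$, then $\cH$ consists of the indecomposable projectives of the exact structure formed by the sequences that every $f^*$ splits \cite[Proposition~4.8]{ABH}. Whether this structure has finite global dimension is left open in \cite[Remark~4.9]{ABH}.
\end{itemize}

The other related results that we know of concern interval modules. Interval bases are obtained by M\"obius inversion in \cite{KM,AENY2,AGL} and compared in \cite{EK}. The relative global dimension of a finite poset is finite for single-source intervals \cite{BBH} and for all intervals \cite{AENY}. In the second case its behavior on grids was studied in \cite{BDHS}, and Aoki \cite{Aoki} has recently given an exact formula. For hooks over $\bR^d$ it equals $2d-2$ \cite{BOOS}; see also \cite{CGRST}. These results do not cover $\cH$, which contains non-interval modules already for $\cX_3''$.

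\subsection{Results}

We let $\rE$ be any finite set of order-embeddings $f:\cX_f\to\cP$ between finite posets. The posets $\cX_f$ may vary with $f$ and may be of wild representation type. We write $\bm^\rE_\cP$ for the invariant that records the decompositions of all the modules $f^*M$. Our main result removes all the hypotheses from the two basis theorems above.

\begin{thm}\label{thm:A}
Let $\cP$ be a finite poset and $\rE$ a finite set of order-embeddings into $\cP$. As $f$ runs over $\rE$ and $U$ over $\Ind\cX_f$, each of the three sets of isomorphism classes
\[
\cR=\{\Theta_fU\},\qquad\cH=\{f_!U\},\qquad\cH^\vee=\{f_*U\}
\]
is a basis of $\bm^\rE_\cP$.
\end{thm}

The proof attaches to each indecomposable module the smallest subposet from which it is an extension, and counts its multiplicity on that subposet only. These counts are unitriangular. For $\cR$ the relevant order is by dimension. For $\cH$ it is a lexicographic order on the degrees of generators and relations; it exists even when $\cH$ contains cycles, which happens for a four-element zigzag (Example~\ref{ex:cycle}). The same argument determines the image and the rank of $\bm^\rE_\cP$, and decides when one such invariant is finer than another (Theorem~\ref{thm:basis} and Corollary~\ref{cor:compare}).

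The lexicographic order also settles the question on the global dimension.

\begin{thm}\label{thm:B}
The exact structure $\cE$ formed by the short exact sequences that split under $f^*$ for all $f\in\rE$ has finite global dimension. If the embeddings cover $\cP$, then every module has a finite $\cE$-exact resolution by direct sums of modules in $\cH$, and $\bm^\rE_\cP$ identifies $\mathrm K_0(\cE)$ with its image.
\end{thm}

Thus the invariants of \cite{ABH} are homological in the sense of \cite[Definition~4.12]{BBH} whenever the embeddings cover $\cP$. The bound that we obtain in general depends on $\cP$. Over grids we prove a relative form of Hilbert's syzygy theorem, which is the case $m_1=\dots=m_d=1$. We write $[n]=\{1<\dots<n\}$.

\begin{thm}\label{thm:C}
Let $\cP=[n_1]\times\dots\times[n_d]$, let $1\le m_j\le n_j$, and let $\rE$ consist of all products of order-embeddings $[m_j]\to[n_j]$. Then
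\[
\gldim\cE\le m_1+\dots+m_d.
\]
If $n_j\ge2m_j$ for all $j$, then equality holds, except possibly when exactly one $m_j$ is larger than $1$.
\end{thm}

Together, the last two theorems give a bound depending only on $m$ and $d$ for many other families, such as the family of all subposets with at most $m$ elements. As a consequence, the basis $\cH$ and the resolutions for these families extend to finitely presented modules over $\bR^d$ (Corollaries~\ref{cor:uniform} and~\ref{cor:infinite}).

\section{Invariants and extension functors}

Fix a field $k$. Posets are finite until the end of Section~\ref{sec:grids}, and subsets carry the induced order. We write $\mods\cP$ for the category of functors from $\cP$ to finite-dimensional vector spaces, and $\Ind\cP$ for the set of isomorphism classes of indecomposables. By the Krull--Schmidt theorem, the split Grothendieck group $\Ksp(\cP)$ is free on $\Ind\cP$. The multiplicity of an indecomposable $U$ as a summand of $M$ is denoted by $\mult(U,M)$. For a convex subset $J$, the module $\bI_J$ has value $k$ on $J$, value $0$ elsewhere, and identity maps within $J$. The indecomposable projectives are the modules $P_x=\bI_{\{y\mid y\ge x\}}$.

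\subsection{Definitions}

An \emph{invariant} is a group homomorphism $\Phi$ defined on $\Ksp(\cP)$. It is \emph{finer} than $\Psi$ if $\ker\Phi\subseteq\ker\Psi$, and \emph{equivalent} to $\Psi$ if the kernels agree. A subset $\cB\subseteq\Ind\cP$ is a \emph{basis} of $\Phi$ if $\Phi$ maps the subgroup $\langle\cB\rangle$ isomorphically onto $\im\Phi$, that is, if
\[
\Ksp(\cP)=\langle\cB\rangle\oplus\ker\Phi.
\]
This is \cite[Definition~4.11]{ABH}, except that we allow $\cB$ to be infinite.

\begin{defn}
A set $\Sigma$ of subsets of $\cP$ is a \emph{hereditary family} if it is closed under taking subsets. Its \emph{multiplicity invariant} is
\[
\bm_\Sigma:\Ksp(\cP)\longrightarrow\prod_{S\in\Sigma}\Ksp(S),\qquad[M]\longmapsto\bigl([M|_S]\bigr)_{S\in\Sigma}.
\]
\end{defn}

A set $\rE$ of embeddings gives the hereditary family $\Sigma(\rE)$ of all subsets of the images $\im f$. The invariant $\bm^\rE_\cP$ sends $[M]$ to $([f^*M])_{f\in\rE}$, so it is equivalent to $\bm_{\Sigma(\rE)}$. We work with hereditary families from now on.

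For $S\subseteq\cP$, restriction to $S$ has a left adjoint $L_S$ and a right adjoint $R_S$. Both are fully faithful, and $(L_SU)|_S\cong U\cong(R_SU)|_S$. The functor $L_S$ is right exact and sends $P_x$ to $P_x$ for $x\in S$; see \cite[Theorem~I.6.8]{ASS}. There is a unique map $L_SU\to R_SU$ that restricts to the identity of $U$. Its image $\Theta_SU$ is the intermediate extension, which was brought into persistence theory in \cite{AET}. The functor $\Theta_S$ is additive. If $S=\im f$, then $L_S,R_S,\Theta_S$ are identified with $f_!,f_*,\Theta_f$.

\subsection{Two notions of support}

\begin{defn}
Let $M\in\mods\cP$. We denote by $\ts(M)$ the set of points at which the top or the socle of $M$ is nonzero. If $Q_1\to Q_0\to M\to0$ is a minimal projective presentation, we denote by $\pr(M)$ the set of points $x$ such that $P_x$ is a summand of $Q_0\oplus Q_1$.
\end{defn}

Both supports turn direct sums into unions.

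\begin{ex}
If $J$ is an interval, that is, a connected convex subset, then $\ts(\bI_J)=\min J\cup\max J$. So the rectangle $\bI_{[a,b]}$ has $\ts=\{a,b\}$. For $a<b$, the hook $P_a/P_b$ has $\pr=\{a,b\}$.
\end{ex}

The following facts are standard for restriction to an idempotent subalgebra. We include the proof since everything below depends on them.

\begin{lem}\label{lem:ext}
Let $(s,F)$ be $(\ts,\Theta)$ or $(\pr,L)$. Let $S\subseteq\cP$, $U\in\mods S$ and $M\in\mods\cP$.
\begin{enumerate}
\item We have $(F_SU)|_S\cong U$ and $s(F_SU)=s(U)$.
\item If $s(M)\subseteq S$, then $M\cong F_S(M|_S)$. In particular $s(M|_S)=s(M)$.
\item The functor $F_S$ and restriction are inverse bijections between $\Ind S$ and $\{N\in\Ind\cP\mid s(N)\subseteq S\}$.
\item The module $\Theta_S(M|_S)$ is a subquotient of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (1) and (2) for $(\pr,L)$. The functor $L_S$ is an equivalence from the projective $S$-modules to the direct sums of the $P_x$ with $x\in S$. A map of projectives is a minimal presentation of its cokernel exactly when it has no direct summand $Q\xrightarrow{\sim}Q$ or $Q\to0$ with $Q\neq0$. Since $L_S$ is right exact, it preserves minimal presentations, which gives (1). If $\pr(M)\subseteq S$, the minimal presentation of $M$ is in the image of $L_S$. Hence so is $M$, which gives (2).

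Next consider $(\ts,\Theta)$. The composite of the counit and the unit,
\[
L_S(M|_S)\longrightarrow M\longrightarrow R_S(M|_S),
\]
is the identity on $S$. Its image is therefore $\Theta_S(M|_S)$, which proves (4). If the top of $M$ is supported on $S$, the first map is surjective. If the socle is supported on $S$, the second map is injective, since its kernel vanishes on $S$. This proves (2).

For (1), put $N=\Theta_SU$. Restriction is exact, so $N|_S\cong U$. As a quotient of $L_SU$, the module $N$ is generated by the spaces $N_y$ with $y\in S$. Its top thus vanishes outside $S$, and for $x\in S$ we have
\[
\sum_{y<x}\im N_{y\to x}=\sum_{y<x,\ y\in S}\im N_{y\to x}.
\]
So the tops of $N$ and $U$ agree on $S$. The argument for socles is dual.

Finally, (1) and (2) show that $F_S$ and restriction are inverse bijections between the isomorphism classes of $S$-modules and those of $\cP$-modules $M$ with $s(M)\subseteq S$. Both classes are closed under summands and both maps preserve direct sums. This gives (3).
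\end{proof}

For a hereditary family $\Sigma$ we set
\[
\cR_\Sigma=\{N\in\Ind\cP\mid\ts(N)\in\Sigma\},\qquad\cH_\Sigma=\{N\in\Ind\cP\mid\pr(N)\in\Sigma\},
\]
and $\cH_\Sigma^\vee=\{R_SU\mid S\in\Sigma,\ U\in\Ind S\}$. By Lemma~\ref{lem:ext}(3), for $\Sigma=\Sigma(\rE)$ these are the three sets of Theorem~\ref{thm:A}.

\subsection{Comparing supports}

\begin{defn}
For $S,T\subseteq\cP$, we write $S\preceq T$ if every minimal element of the symmetric difference $S\mathbin{\triangle}T$ belongs to $T$.
\end{defn}

This is the multiset order of Dershowitz and Manna \cite{DM} for $\cP^{\mathrm{op}}$. To see that it is a partial order, note that each linear extension of $\cP$ gives a lexicographic total order on subsets, in which $S<T$ when the first element of $S\mathbin{\triangle}T$ lies in $T$. The elements of $S\mathbin{\triangle}T$ that come first in some linear extension are exactly its minimal elements. So $\preceq$ is the intersection of these total orders.

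Restricting a module can create generators and relations at new points. The next lemma says that this only happens in one direction for $\preceq$. Call $U\in\Ind S$ \emph{full} if $\pr(U)=S$.

\begin{lem}\label{lem:key}
Let $M\in\mods\cP$ and $S\subseteq\cP$. If $M|_S$ has a full summand, then $S\preceq\pr(M)$.
\end{lem}

\begin{proof}
We first observe that, for a down-set $D$ in any finite poset and any module $N$,
\begin{equation}\label{eq:down}
\pr(N|_D)=\pr(N)\cap D.
\end{equation}
Indeed, restriction to $D$ is exact and commutes with radicals. It sends $P_x$ to $P_x$ if $x\in D$, and to zero otherwise. It therefore preserves projective covers and minimal presentations.

The hypothesis implies $\pr(M|_S)=S$. Suppose that a minimal element $x$ of $S\mathbin{\triangle}\pr(M)$ lies in $S$, and let $D=\{y\in\cP\mid y\le x\}$. By \eqref{eq:down} and the minimality of $x$,
\[
\pr(M|_D)=(S\cap D)\setminus\{x\}.
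\]
Lemma~\ref{lem:ext}(2), applied to $S\cap D\subseteq D$, now gives $x\notin\pr(M|_{S\cap D})$. But $S\cap D$ is a down-set of $S$, so \eqref{eq:down} also gives $\pr(M|_{S\cap D})=\pr(M|_S)\cap D=S\cap D$. This set contains $x$, a contradiction.
\end{proof}

\section{Bases via extension functors}

In this section we replace $\bm_\Sigma$ by an equivalent invariant with one coordinate for each basis element, and deduce Theorem~\ref{thm:A}.

\subsection{One multiplicity for each indecomposable}

\begin{prop}\label{prop:triangular}
Let $\cN\subseteq\Ind\cP$, and choose subsets $S_N\subseteq\cP$ for $N\in\cN$ in one of the following ways:
\begin{enumerate}
\item[(a)] $S_N\supseteq\ts(N)$ for all $N$;
\item[(b)] $S_N=\pr(N)$ for all $N$.
\end{enumerate}
Then the formula
\[
\mu([M])=\sum_{N\in\cN}\mult\bigl(N|_{S_N},M|_{S_N}\bigr)\,[N]
\]
defines an invariant $\mu:\Ksp(\cP)\to\langle\cN\rangle$ that restricts to an automorphism of $\langle\cN\rangle$. In particular, $\cN$ is a basis of $\mu$.
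\end{prop}

\begin{proof}
By Lemma~\ref{lem:ext}(3), the module $N|_{S_N}$ is indecomposable, and the pair $(S_N,N|_{S_N})$ determines $N$. A module $M$ has finitely many restrictions, each with finitely many summands up to isomorphism. So the sum is finite.

The coefficient of $[N']$ in $\mu([N'])$ is $1$. Suppose that $[N]$ occurs in $\mu([N'])$ with $N\neq N'$ in $\cN$, and put $S=S_N$. Then $N|_S$ is a summand of $N'|_S$.

In case (a), the module $N\cong\Theta_S(N|_S)$ is a summand of $\Theta_S(N'|_S)$. By Lemma~\ref{lem:ext}(4) it is a subquotient of $N'$. Hence its total dimension is strictly smaller than that of $N'$.

In case (b), the module $N|_S$ is full, so $S\preceq\pr(N')$ by Lemma~\ref{lem:key}. If $S=\pr(N')$, then $N'|_S$ is indecomposable, hence isomorphic to $N|_S$, and $N=N'$. Therefore $\pr(N)\prec\pr(N')$.

In both cases $1-\mu$ is locally nilpotent on $\langle\cN\rangle$, and $\sum_{i\ge0}(1-\mu)^i$ is the required inverse.
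\end{proof}

\begin{rem}
Let $\cN$ be the set of interval modules. Taking for $S_N$ the support of $N$ gives the generalized rank invariant of \cite{KM}, and taking $S_N=\ts(N)$ gives the source-sink compressed multiplicity of \cite{AENY2}; see \cite[Example~5.8]{ABH}. In these cases the proof reduces to the known M\"obius inversion, as used also in \cite{AGL} and, in matrix form, in \cite[Proposition~5.9]{ABH}. Part (a) extends those basis results to arbitrary sets of indecomposables. A representation-theoretic generalization of this kind was asked for in \cite[Remark~5.12]{ABH}.
\end{rem}

\subsection{Bases of $\bm$-invariants}

\begin{thm}\label{thm:basis}
Let $\Sigma$ be a hereditary family on $\cP$.
\begin{enumerate}
\item Each of $\cR_\Sigma$, $\cH_\Sigma$ and $\cH_\Sigma^\vee$ is a basis of $\bm_\Sigma$.
\item The image of $\bm_\Sigma$ consists of all the families $(\xi_S)_{S\in\Sigma}$ with $\xi_S|_T=\xi_T$ whenever $T\subseteq S$.
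\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $(s,F)$ be $(\ts,\Theta)$ or $(\pr,L)$, and let $\cN=\{N\in\Ind\cP\mid s(N)\in\Sigma\}$. Denote by $\mu$ the invariant of Proposition~\ref{prop:triangular} for $\cN$ and $S_N=s(N)$. For $S\in\Sigma$, apply the same construction to the poset $S$ and the whole of $\Ind S$. This gives an automorphism $\mu^S$ of $\Ksp(S)$.

Let $S\in\Sigma$, $U\in\Ind S$ and $N=F_SU$. By Lemma~\ref{lem:ext}, we have $N\in\cN$, $s(N)=s(U)$ and $N|_{s(N)}\cong U|_{s(U)}$. Thus, for every $\xi\in\Ksp(\cP)$,
\begin{equation}\label{eq:coeff}
\text{the coefficient of $[U]$ in $\mu^S(\xi|_S)$ equals the coefficient of $[F_SU]$ in $\mu(\xi)$.}
\end{equation}
Every element of $\cN$ has the form $F_SU$. So $\mu(\xi)=0$ if and only if $\mu^S(\xi|_S)=0$ for all $S\in\Sigma$. As each $\mu^S$ is injective, this means that $\ker\mu=\ker\bm_\Sigma$. Since $\cN$ is a basis of $\mu$, it is a basis of $\bm_\Sigma$. This treats $\cR_\Sigma$ and $\cH_\Sigma$.

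The $k$-duality between $\mods\cP$ and $\mods\cP^{\mathrm{op}}$ commutes with restrictions and exchanges $L_S$ with $R_S$. The claim for $\cH_\Sigma^\vee$ follows.

(2) Families in the image are clearly compatible. Conversely, let $(\xi_S)$ be compatible. Define $\eta\in\langle\cN\rangle$ by giving $[N]$ the coefficient that $[N|_{s(N)}]$ has in $\xi_{s(N)}$. Only finitely many of these coefficients are nonzero. By Proposition~\ref{prop:triangular} we can write $\eta=\mu(\xi)$. For $U\in\Ind S$, compatibility shows that the coefficient of $[U]$ in $\mu^S(\xi_S)$ is that of $[F_SU]$ in $\eta$. By \eqref{eq:coeff} we get $\mu^S(\xi_S)=\mu^S(\xi|_S)$, and so $\xi_S=\xi|_S$.
\end{proof}

Part (1) is Theorem~\ref{thm:A}. The proof also gives a formula for the signed decomposition of $M$ in the basis $\cR_\Sigma$ or $\cH_\Sigma$: it is the finite sum $\sum_{i\ge0}(1-\mu)^i\mu([M])$.

\subsection{Comparing $\bm$-invariants}

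\begin{defn}
A finite poset $S$ is \emph{essential} if $\ts(U)=S$ for some $U\in\Ind S$.
\end{defn}

\begin{coro}\label{cor:compare}
Let $\Sigma$ and $\Sigma'$ be hereditary families on $\cP$.
\begin{enumerate}
\item A finite poset $S$ is essential if and only if it has a full indecomposable module.
\item The invariant $\bm_\Sigma$ is finer than $\bm_{\Sigma'}$ if and only if every essential member of $\Sigma'$ belongs to $\Sigma$.
\item If all members of $\Sigma$ are representation-finite, then $\im\bm_\Sigma$ has rank $\sum_{S\in\Sigma}\varepsilon(S)$, where
\[
\varepsilon(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,|\Ind T|.
\]
\end{enumerate}
\end{coro}

\begin{proof}
(1) Apply Theorem~\ref{thm:basis} to the poset $S$ and the family of its proper subsets. The resulting invariant fails to be injective exactly when a basis of it is a proper subset of $\Ind S$. The bases $\cR$ and $\cH$ turn this into the two stated conditions.

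(2) Put $\Sigma''=\Sigma\cup\Sigma'$. We have
\[
\langle\cR_\Sigma\rangle\oplus\ker\bm_\Sigma=\Ksp(\cP)=\langle\cR_{\Sigma''}\rangle\oplus\ker\bm_{\Sigma''},
\]
with $\cR_\Sigma\subseteq\cR_{\Sigma''}$ and $\ker\bm_{\Sigma''}\subseteq\ker\bm_\Sigma$. So one of these inclusions is an equality if and only if the other is. Equality of the kernels says that $\bm_\Sigma$ is finer than $\bm_{\Sigma'}$. By Lemma~\ref{lem:ext}, the sets $\ts(N)$ with $N\in\Ind\cP$ are exactly the essential subsets of $\cP$. Hence equality of the bases says that $\Sigma'\setminus\Sigma$ has no essential member.

(3) Let $e(S)$ count the modules $N\in\Ind\cP$ with $\ts(N)=S$. Then $|\cR_\Sigma|=\sum_{S\in\Sigma}e(S)$. By Lemma~\ref{lem:ext}(3) we have $|\Ind S|=\sum_{T\subseteq S}e(T)$, so $e=\varepsilon$ by inclusion-exclusion.
\end{proof}

\begin{ex}
\begin{enumerate}
\item We have $\varepsilon=1$ for a point, a two-element chain, $\cX_3'$ and $\cX_3''$. We have $\varepsilon=0$ for a two-element antichain and a three-element chain. Let $\cP$ be given by $a<b<c$ and $b<d$, and take all embeddings of $\cX_3'$. The covering condition of \cite[Theorem~1.1]{ABH} fails for $a<b$. The basis $\cR$ consists of four simples, four rectangles and two further interval modules. This agrees with the rank $10$ found in \cite[Remark~3.13]{ABH}.

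\item Suppose that all indecomposable $\cX$-modules are interval modules, as for a zigzag of any length. Then $\Theta_f\bI_J$ is the interval module on the convex hull of $f(J)$ \cite[Proposition~4.16]{AET}. So every set of embeddings of $\cX$ has a signed barcode made of intervals.

\item Let $\cX$ consist of one point below three incomparable points. Then $\varepsilon(\cX)=2$. Each copy of $\cX$ in $\cP$ contributes the intermediate extensions of the two sincere indecomposables, one of which is not an interval module. Such modules cannot be avoided: for $\cP=\cX$ the invariant is injective, and its only basis is $\Ind\cX$.
\end{enumerate}
\end{ex}

The acyclicity hypothesis of \cite[Proposition~4.14]{ABH} can fail for very small posets.

\begin{ex}\label{ex:cycle}
Let $\cP$ be the crown with elements $a_i,c_i$ for $i\in\bZ/3$ and relations $a_i<c_i$, $a_i<c_{i+1}$. Let $\rE$ consist of all embeddings of the four-element zigzag. The module $Z_i=\bI_{\{c_i,a_i,c_{i+1},a_{i+1}\}}$ has $\pr(Z_i)=\{a_i,c_{i+1},a_{i+1},c_{i+2}\}$. This set is such a zigzag, so $Z_i\in\cH$. The module $\bI_{\{a_{i+1},c_{i+1}\}}$ is a quotient of $Z_{i+1}$ and a submodule of $Z_i$. We obtain a cycle $Z_0\to Z_2\to Z_1\to Z_0$ of nonzero non-isomorphisms.
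\end{ex}

\section{Exact structures and global dimension}

For a hereditary family $\Sigma$, let $\cE_\Sigma$ be the class of short exact sequences whose restriction to every $S\in\Sigma$ splits. It is an exact structure \cite[Proposition~4.2]{ABH}. For relative projectives, resolutions and Ext groups we refer to \cite[Section~4]{BBH}. The group $\mathrm K_0(\cE_\Sigma)$ is the quotient of $\Ksp(\cP)$ by the relations $[M]=[M']+[M'']$ given by the sequences $0\to M'\to M\to M''\to0$ in $\cE_\Sigma$.

Adding all singletons to $\Sigma$ does not change $\cE_\Sigma$. When $\Sigma$ contains them, a bounded complex is $\cE_\Sigma$-exact if and only if its restriction to each $S\in\Sigma$ is contractible. By adjunction, the modules $L_SU$ with $S\in\Sigma$ are $\cE_\Sigma$-projective. We write $\add\cH_\Sigma$ for the finite direct sums of modules in $\cH_\Sigma$.

\begin{thm}\label{thm:gldim}
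Let $\Sigma$ be a hereditary family containing all singletons. Let $h$ be the largest length of a chain $S_0\prec\dots\prec S_h$ of essential members of $\Sigma$.
\begin{enumerate}
\item Every $M\in\mods\cP$ has an $\cE_\Sigma$-exact resolution $0\to Q_h\to\dots\to Q_0\to M\to0$ with all $Q_i\in\add\cH_\Sigma$.
\item The $\cE_\Sigma$-projectives are the modules in $\add\cH_\Sigma$, and $\gldim\cE_\Sigma\le h$.
\item The natural maps $\langle\cH_\Sigma\rangle\to\mathrm K_0(\cE_\Sigma)\to\im\bm_\Sigma$ are isomorphisms.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $M\neq0$. For each $S\in\Sigma$, choose a decomposition $M|_S=U_S\oplus U_S'$ in which $U_S$ is a sum of full indecomposables and $U_S'$ has no full summand. The inclusions $U_S\to M|_S$ are adjoint to a morphism
\[
p:Q=\bigoplus_{S\in\Sigma}L_SU_S\longrightarrow M,
\]
and $Q\in\add\cH_\Sigma$.

We claim that $p|_S$ is a split epimorphism for all $S\in\Sigma$, and argue by induction on $|S|$. By construction, the inclusion of $U_S$ factors through $p|_S$. Let $V$ be an indecomposable summand of $U_S'$, and put $T=\pr(V)\subsetneq S$. By Lemma~\ref{lem:ext}(2), $V$ is the left Kan extension of $V|_T$ to $S$. Hence $\Hom_S(V,p|_S)$ is identified with $\Hom_T(V|_T,p|_T)$, which is surjective by induction. So the inclusion of $V$ also factors through $p|_S$. It follows that the identity of $M|_S$ factors through $p|_S$, as claimed.

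Taking singletons for $S$ shows that $p$ is surjective. With $K=\ker p$, the sequence $0\to K\to Q\to M\to0$ therefore lies in $\cE_\Sigma$.

For an essential $S\in\Sigma$, let $h(S)$ be the largest length of a chain of essential members of $\Sigma$ with greatest element $S$. Let $h(M)$ be the maximum of $h(S)$ over the sets $S\in\Sigma$ for which $M|_S$ has a full summand. Such sets are essential by Corollary~\ref{cor:compare}(1), and they include every singleton at which $M$ is nonzero. We show that $K=0$ or $h(K)<h(M)$.

Let $S\in\Sigma$ be essential with $h(S)\ge h(M)$. Suppose that $(L_TU_T)|_S$ has a full summand for some $T\in\Sigma$. Then $U_T\neq0$, so $\pr(L_TU_T)=T$ and $h(T)\le h(M)\le h(S)$. Lemma~\ref{lem:key} gives $S\preceq T$, and therefore $S=T$. Consequently the full summands of $Q|_S$ are exactly those of $U_S$, with the same multiplicities. Since
\[
Q|_S\cong K|_S\oplus M|_S\cong K|_S\oplus U_S\oplus U_S',
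\]
the Krull--Schmidt theorem shows that $K|_S$ has no full summand. This proves the assertion on $K$. As $0\le h(M)\le h$, iterating the construction gives (1).

(2) If $M$ is $\cE_\Sigma$-projective, then $p$ splits and $M\in\add\cH_\Sigma$. The converse was noted above, and the bound follows from (1).

(3) The second map exists by the definition of $\cE_\Sigma$. The first is surjective by (1), and their composite is bijective by Theorem~\ref{thm:basis}.
\end{proof}

This proves Theorem~\ref{thm:B}. If $\Sigma$ contains only the singletons and the empty set, then $\cE_\Sigma$ is the usual exact structure and $\{x\}\preceq\{y\}$ means $y\le x$. We recover the classical bound of the global dimension by the height of $\cP$.

The size of the members of $\Sigma$ does not control the global dimension, even over a chain.

\begin{ex}\label{ex:unbounded}
Let $\cP=[n]$, and let $\Sigma$ be generated by the singletons and the pairs $\{a,b\}$ with $b-a\ge2$. For $1\le a<n$, the non-split sequence
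\[
0\to\bI_{\{a+1\}}\to\bI_{\{a,a+1\}}\to\bI_{\{a\}}\to0
\]
lies in $\cE_\Sigma$ and its middle term lies in $\cH_\Sigma$. So $\bI_{\{1\}}$ has relative projective dimension $n-1$.
\end{ex}

\section{Resolutions over grids}\label{sec:grids}

In this section $\cP=[n_1]\times\dots\times[n_d]$. A \emph{subgrid} is a nonempty subset of the form $B=B_1\times\dots\times B_d$. For $x\ge\min B$, let $\lfloor x\rfloor_B$ be the greatest element of $B$ that is at most $x$. The colimit formula for Kan extensions gives
\begin{equation}\label{eq:floor}
(L_BU)_x=\begin{cases}U_{\lfloor x\rfloor_B}&\text{if }x\ge\min B,\\0&\text{otherwise.}\end{cases}
\end{equation}
Fix integers $1\le m_j\le n_j$ and put $\ell=m_1+\dots+m_d$. Let $\Gamma$ be the hereditary family generated by the subgrids with $|B_j|=m_j$ for all $j$. Then $\cE_\Gamma$ is the exact structure of Theorem~\ref{thm:C}.

\subsection{A cellular resolution}

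We follow the principle behind the cellular resolutions of Bayer and Sturmfels \cite{BS}: label the faces of a polytopal complex, and deduce exactness from the contractibility of subcomplexes. Our labels are order-preserving maps.

For $m\le n$, consider the polytope
\[
\Delta(m,n)=\{t\in\bR^m\mid1\le t_1\le\dots\le t_m\le n\}.
\]
Cutting it along the hyperplanes $t_i\in\bZ$ makes it a polytopal complex of dimension at most $m$. To a point $t$ we attach the order-preserving map
\[
\phi_t:[n]\to\{0,1,\dots,n\},\qquad\phi_t(x)=\max\bigl(\{0\}\cup\{\lfloor t_i\rfloor\mid t_i\le x\}\bigr).
\]
It satisfies $\phi_t(x)\le x$. For integers $1\le b\le a\le n$ we have
\begin{equation}\label{eq:pierce}
\phi_t(a)\ge b\iff t_i\in[b,a]\text{ for some }i.
\end{equation}
The right-hand side defines a closed subcomplex. Hence $\phi_t$ has a constant value $\phi_c$ on the relative interior of each cell $c$, and $\phi_c\le\phi_{c'}$ whenever $c'$ is a face of $c$.

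\begin{lem}\label{lem:contractible}
Let $a_1<\dots<a_m$ be elements of $[n]$, and let $b_r$ be integers with $0\le b_r\le a_r$. Then the subcomplex $Z=\{t\in\Delta(m,n)\mid\phi_t(a_r)\ge b_r\text{ for all }r\}$ is contractible.
\end{lem}

\begin{proof}
By \eqref{eq:pierce}, a point lies in $Z$ when each interval $[b_r,a_r]$ with $b_r\ge1$ contains one of its coordinates. In particular $a=(a_1,\dots,a_m)\in Z$. We contract $Z$ to $a$ in two steps.

For $t\in Z$ and real $s\in[1,n]$, define $u\in\Delta(m,n)$ by $u_i=\max(t_i,\min(a_i,s))$. Suppose that $t_i\in[b_r,a_r]$. If $i\le r$ or $s\le a_r$, then $u_i\in[t_i,a_r]$. Otherwise $t_r\le t_i\le a_r<s$, and so $u_r=a_r$. Thus $u\in Z$. As $s$ goes from $1$ to $n$, this deforms $Z$ into $Z'=\{t\in Z\mid t_i\ge a_i\text{ for all }i\}$.

For $t\in Z'$, define $v\in\Delta(m,n)$ by $v_i=\max(a_i,\min(t_i,s))$. Suppose again that $t_i\in[b_r,a_r]$. If $s\ge a_r$, then $v_i=t_i$. If $s\le a_r$, then $v_r=a_r$. Thus $v\in Z'$. As $s$ goes from $n$ to $1$, this contracts $Z'$ to $a$.
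\end{proof}

Now let $\Delta=\prod_j\Delta(m_j,n_j)$, with the product cell structure and an orientation of each cell. Its dimension is at most $\ell$. Each cell $c$ gives a product map $\phi_c$ from $\cP$ to $\widehat\cP=\prod_j\{0,\dots,n_j\}$. We extend a $\cP$-module $M$ by zero to $\widehat\cP$, and write $\psi^*M=M\circ\psi$ for an order-preserving map $\psi$ into $\widehat\cP$. If $\psi\le\psi'$, the structure maps of $M$ give a morphism $\psi^*M\to\psi'^*M$, and these morphisms are compatible with composition. Put
\[
C_i(M)=\bigoplus_{\dim c=i}\phi_c^*M.
\]
For a facet $c'$ of $c$, multiply the morphism $\phi_c^*M\to\phi_{c'}^*M$ by the incidence number of $c'$ in $c$. Together with the morphisms $\phi_c^*M\to M$ for the vertices $c$, this defines a complex
\begin{equation}\label{eq:res}
0\to C_\ell(M)\to\dots\to C_1(M)\to C_0(M)\to M\to0.
\end{equation}

\begin{prop}\label{prop:cellular}
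Each $\phi_c^*M$ has the form $L_BV$ for a subgrid $B\in\Gamma$, and the complex \eqref{eq:res} is $\cE_\Gamma$-exact. In particular $\gldim\cE_\Gamma\le\ell$.
\end{prop}

\begin{proof}
Let $t=(t_{j,i})$ be a point in the relative interior of $c$, and put $B_j=\{\lceil t_{j,i}\rceil\mid1\le i\le m_j\}$. If $x\ge\min B$, then $\phi_c(x)=\phi_c(\lfloor x\rfloor_B)$. Otherwise $\phi_c(x)$ has a zero coordinate. The first assertion now follows from \eqref{eq:floor}.

It remains to show that \eqref{eq:res} is contractible on every subgrid $A$ with $|A_j|=m_j$ for all $j$. Let $\Psi$ be the finite poset of product maps $\psi=\prod_j\psi_j:A\to\widehat\cP$ that are order-preserving and satisfy $\psi(x)\le x$. Its greatest element is the inclusion $\iota$. For $\psi\in\Psi$, let $Y_\psi$ be the indecomposable projective $\Psi^{\mathrm{op}}$-module, supported on $\{\psi'\mid\psi'\le\psi\}$. The space $\Hom(Y_\psi,Y_{\psi'})$ is $k$ if $\psi\le\psi'$, and zero otherwise. So $Y_\psi\mapsto\psi^*M$ extends to a $k$-linear functor from the projective $\Psi^{\mathrm{op}}$-modules to $\mods A$. The restriction of \eqref{eq:res} to $A$ is the image under this functor of the complex
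\[
0\to\bigoplus_{\dim c=\ell}Y_{\phi_c|_A}\to\dots\to\bigoplus_{\dim c=0}Y_{\phi_c|_A}\to Y_\iota\to0,
\]
defined with the same incidence numbers.

The value of this complex at $\psi\in\Psi$ is the augmented cellular chain complex of the subcomplex of $\Delta$ on which $\phi_c|_A\ge\psi$. That subcomplex is a product of spaces as in Lemma~\ref{lem:contractible}, so it is contractible. We thus have a bounded exact complex of projectives. Such a complex is contractible, and so is its image under an additive functor.
\end{proof}

\subsection{Sharpness}

Let $U$ be a module over $G=[m_1]\times\dots\times[m_d]$. Its \emph{slice} $(j,i)$ is its restriction to $x_j=i$, and the slices $(j,0)$ and $(j,m_j+1)$ are zero by convention. We say that $U$ \emph{jumps at} $(j,i)$ if the structure map from slice $(j,i-1)$ to slice $(j,i)$ is not an isomorphism. We use the same words for modules over $\cP$. If a summand of a module jumps at $(j,i)$, then so does the module.

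\begin{lem}\label{lem:jump}
Unless exactly one $m_j$ is larger than $1$, there is an indecomposable $G$-module that jumps at $(j,i)$ for all $j$ and all $1\le i\le m_j+1$.
\end{lem}

\begin{proof}
If all $m_j$ equal $1$, take $k$. Otherwise we may assume that $m_1\ge m_2\ge\cdots$ and $m_2\ge2$.

We first build a module $W$ over $[m_1]\times[m_2]$, viewed as a sequence of $[m_1]$-modules $W_1\to\dots\to W_{m_2}$. Put $q=m_2-1$ and $r=\lfloor(q+m_1)/2\rfloor$, so that $q\le r<m_1$. Set
\[
W_1=\bigoplus_{s=0}^{r-q}\bI_{[q+s,\,m_1-s]},\qquad W_y=\bI_{[m_2+1-y,\,r]}\quad(2\le y\le m_2).
\]
For $y\ge2$, the map $W_y\to W_{y+1}$ is the inclusion. Each summand of $W_1$ maps to $W_2=\bI_{[q,r]}$ by the identity on $[q+s,r]$, which is possible because $q+s\le r\le m_1-s$.

An endomorphism of $W$ acts on $W_2,\dots,W_{m_2}$ by a single scalar. The intervals in $W_1$ are strictly nested at both ends, so there are no nonzero maps between distinct summands of $W_1$. Each of these summands maps nontrivially to $W_2$, so the endomorphism acts on it by the same scalar. Hence $\End W=k$.

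All the $W_y$ are nonzero and no map $W_y\to W_{y+1}$ is invertible, which gives the jumps in direction $2$. Among the intervals above, one starts at each of $1,\dots,r$. Since $m_1-(r-q)\le r+1$, one ends at each of $r,\dots,m_1$. This gives the jumps in direction $1$.

For general $d$, let $U$ be the left Kan extension of $W$ along the order-embedding
\[
(x,y)\longmapsto\bigl(x,y,\min(y,m_3),\dots,\min(y,m_d)\bigr).
\]
It is indecomposable. Explicitly $U_x=W_{(x_1,\rho(x))}$, where $\rho(x)$ is the largest $y\le x_2$ such that $\min(y,m_j)\le x_j$ for all $j\ge3$. Fixing $x_j=m_j$ for all $j\ge3$ recovers $W$, so $U$ has all the jumps in directions $1$ and $2$. Let $j\ge3$ and $1\le i\le m_j$. Fix $x_2=i$, and fix $x_l=m_l$ for all $l\ge3$ other than $j$. The map from $x_j=i-1$ to $x_j=i$ is then $W_{i-1}\to W_i$, with $W_0=0$. So $U$ jumps at $(j,i)$. The case $i=m_j$ also shows that the slice $(j,m_j)$ is nonzero, which gives the last jump.
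\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The upper bound is Proposition~\ref{prop:cellular}. Assume that $n_j\ge2m_j$ for all $j$, and let $U$ be as in Lemma~\ref{lem:jump}. Define a $\cP$-module by $M_x=U_y$, where $y_j=\lfloor x_j/2\rfloor+1$, and $U_y=0$ for $y\notin G$. Thus the coordinate $2i-1$ of $\cP$ corresponds to the coordinate $i$ of $G$, and $2i$ corresponds to $i+1$.

The cube $c=\{t\mid2i-1\le t_{j,i}\le2i\}$ is an $\ell$-dimensional cell of $\Delta$. Identify $G$ with the subgrid $B=\prod_j\{2,4,\dots,2m_j\}$. Then $N=\phi_c^*M$ equals $L_BU$ and is indecomposable. We check that $N$ is not a summand of $\phi_{c'}^*M$ for any facet $c'$ of $c$.
\begin{itemize}
\item If $c'$ is given by $t_{j,i}=2i-1$, then the $j$-th component of $\phi_{c'}$ takes the same value at $2i-1$ and at $2i$. So $\phi_{c'}^*M$ does not jump at $(j,2i)$, whereas $N$ does.
\item If $c'$ is given by $t_{j,i}=2i$, then $\phi_{c'}^*M=L_BU'$, where $U'$ is obtained from $U$ by replacing slice $(j,i)$ with slice $(j,i+1)$. So $U'$ does not jump at $(j,i+1)$, whereas $U$ does.
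\end{itemize}
By the Krull--Schmidt theorem, the differential $C_\ell(M)\to C_{\ell-1}(M)$ does not restrict to a split monomorphism on $N$. Hence it is not a split monomorphism. If $M$ had relative projective dimension less than $\ell$, the cokernel of this differential would be $\cE_\Gamma$-projective, and the differential would split. So the relative projective dimension of $M$ is $\ell$.
\end{proof}

\begin{ex}
For $d=2$ and $m_1=m_2=2$, the family $\Gamma$ is generated by the squares that detect rectangle-decomposability in \cite{BLO}. The global dimension of $\cE_\Gamma$ is exactly $4$ on every grid of size at least $4\times4$.
\end{ex}

\subsection{Bounds independent of the grid}

Example~\ref{ex:unbounded} shows that a uniform bound requires a hypothesis on $\Sigma$. We use the following one, which lets us transport resolutions along floor maps as in \cite{BBH2,BDHS,AT}.

\begin{defn}
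A hereditary family $\Sigma$ on a grid is \emph{floor-stable} if it contains all singletons and, for every $S\in\Sigma$ and every finite subgrid $B$, it contains the set $\lfloor S\rfloor_B=\{\lfloor x\rfloor_B\mid x\in S,\ x\ge\min B\}$.
\end{defn}

\begin{ex}
The subsets with at most $m$ elements form a floor-stable family. So do the subsets of images of order-preserving maps $g:\cX\to\cP$, for a fixed nonempty finite poset $\cX$. Indeed, we obtain another order-preserving map by sending $u$ to $\lfloor g(u)\rfloor_B$ when this is defined, and to $\min B$ otherwise. For $\cX=\cX_3'$, the essential members are the points, the comparable pairs and the copies of $\cX_3'$. These are the subposets used in \cite[Proposition~5.15]{ABH}.
\end{ex}

\begin{coro}\label{cor:uniform}
Let $\Sigma$ be a floor-stable family on a finite $d$-dimensional grid, whose members have at most $m$ elements. Then $\gldim\cE_\Sigma<md+m^{md}$.
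\end{coro}

\begin{proof}
Take $m_j=\min(m,n_j)$, so that $\Sigma\subseteq\Gamma$. The complex \eqref{eq:res} is then $\cE_\Sigma$-exact and has length at most $md$. Its terms are sums of modules $L_BV$ with $|B|\le m^d$. By the long exact sequences of relative Ext groups, it is enough to show that each $L_BV$ has relative projective dimension less than $m^{md}$.

Let $\Sigma_B$ consist of the members of $\Sigma$ contained in $B$. Each nonempty member is the image of a map $[m]\to B$, so there are at most $m^{md}$ of them. By Theorem~\ref{thm:gldim}, $V$ has an $\cE_{\Sigma_B}$-projective resolution of length less than $m^{md}$. Apply $L_B$ to it. The terms land in $\add\cH_\Sigma$, because $L_B$ preserves $\pr$. For $S\in\Sigma$, formula \eqref{eq:floor} shows that the restriction of the new complex to $S$ is the image, under an additive functor, of the restriction of the old one to $\lfloor S\rfloor_B\in\Sigma_B$. It is therefore contractible.
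\end{proof}

The notions of subgrid, hereditary family and floor-stability make sense in any product of totally ordered sets. So do $L_S$ for finite $S$ and formula \eqref{eq:floor} for finite $B$.

\begin{coro}\label{cor:infinite}
Let $\Sigma$ be a floor-stable family on $\bR^d$ whose members have at most $m$ elements, and let $\cH_\Sigma=\{L_SU\mid S\in\Sigma,\ U\in\Ind S\}$. Every finitely presented $\bR^d$-module has a resolution of length less than $md+m^{md}$, with terms in $\add\cH_\Sigma$, that is contractible on every $S\in\Sigma$. Moreover, $\cH_\Sigma$ is a basis of the invariant $\bm_\Sigma$ on finitely presented modules.
\end{coro}

\begin{proof}
A finitely presented module has the form $L_BV$, where $B$ is a finite subgrid containing the degrees of its generators and relations. The family $\Sigma_B$ is floor-stable on $B$. Resolve $V$ using Corollary~\ref{cor:uniform}, and apply $L_B$ as in the proof of that corollary. This gives the resolution, and shows that the image of $\bm_\Sigma$ is generated by the values on $\cH_\Sigma$.

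For independence, take pairwise non-isomorphic modules $N_i=L_{S_i}U_i$ in $\cH_\Sigma$, with $1\le i\le r$. Choose a finite subgrid $B$ containing all the $S_i$. Since $N_i\cong L_B(N_i|_B)$, the restrictions $N_i|_B$ are distinct elements of $\cH_{\Sigma_B}$. By Theorem~\ref{thm:basis}, their images under $\bm_{\Sigma_B}$ are linearly independent.
\end{proof}

\begin{rem}
The bound in Corollary~\ref{cor:uniform} is not optimal. For all subsets with at most two elements one gets the rank exact structure, whose global dimension over $\bR^d$ is $2d-2$ \cite{BOOS}. We do not know whether a bound linear in $md$ holds for all floor-stable families. We have not addressed the stability of the signed decompositions, nor restriction along maps that are not embeddings, which is the second question in \cite[Remark~5.12]{ABH}.
\end{rem}

\begin{thebibliography}{CGRST}

\bibitem[ABH]{ABH} C.~Amiot, T.~Br\"ustle and E.~J.~Hanson, \emph{Invariants of persistence modules defined by order-embeddings}, arXiv:2402.09190.

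\bibitem[Ao]{Aoki} T.~Aoki, \emph{Interval endomorphism algebras of posets: Reedy structure, combinatorics, and homological theory}, arXiv:2609.15927.

\bibitem[AET]{AET} T.~Aoki, E.~G.~Escolar and S.~Tada, \emph{Summand-injectivity of interval covers and monotonicity of interval resolution global dimensions}, arXiv:2308.14979.

\bibitem[AT]{AT} T.~Aoki and S.~Tada, \emph{On preservation of relative resolutions for poset representations}, arXiv:2506.21227.

\bibitem[AENY1]{AENY} H.~Asashiba, E.~G.~Escolar, K.~Nakashima and M.~Yoshiwaki, \emph{Approximation by interval-decomposables and interval resolutions of persistence modules}, J. Pure Appl. Algebra 227 (2023), 107397.

\bibitem[AENY2]{AENY2} H.~Asashiba, E.~G.~Escolar, K.~Nakashima and M.~Yoshiwaki, \emph{On approximation of 2D persistence modules by interval-decomposables}, arXiv:1911.01637.

\bibitem[AGL]{AGL} H.~Asashiba, E.~Gauthier and E.~Liu, \emph{Interval replacements of persistence modules}, arXiv:2403.08308.

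\bibitem[ASS]{ASS} I.~Assem, D.~Simson and A.~Skowro\'nski, \emph{Elements of the representation theory of associative algebras, Vol.~1}, London Math. Soc. Student Texts 65, Cambridge University Press, 2006.

\bibitem[BBS]{BBS} U.~Bauer, T.~Br\"ustle and L.~Scoccola, \emph{An algebraic introduction to persistence}, arXiv:2604.07022.

\bibitem[BS]{BS} D.~Bayer and B.~Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998), 123--140.

\bibitem[BBH1]{BBH} B.~Blanchette, T.~Br\"ustle and E.~J.~Hanson, \emph{Homological approximations in persistence theory}, Canad. J. Math. 76 (2024), 66--103.

\bibitem[BBH2]{BBH2} B.~Blanchette, T.~Br\"ustle and E.~J.~Hanson, \emph{Exact structures for persistence modules}, arXiv:2308.01790.

\bibitem[BDHS]{BDHS} B.~Blanchette, J.~Desrochers, E.~J.~Hanson and L.~Scoccola, \emph{Stabilization of the spread-global dimension}, arXiv:2506.01828.

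\bibitem[BLO]{BLO} M.~B.~Botnan, V.~Lebovici and S.~Oudot, \emph{On rectangle-decomposable 2-parameter persistence modules}, Discrete Comput. Geom. 68 (2022), 1078--1101.

\bibitem[BOO]{BOO} M.~B.~Botnan, S.~Oppermann and S.~Oudot, \emph{Signed barcodes for multi-parameter persistence via rank decompositions and rank-exact resolutions}, Found. Comput. Math. 25 (2025), 1815--1874.

\bibitem[BOOS]{BOOS} M.~B.~Botnan, S.~Oppermann, S.~Oudot and L.~Scoccola, \emph{On the bottleneck stability of rank decompositions of multi-parameter persistence modules}, Adv. Math. 451 (2024), 109780.

\bibitem[CGRST]{CGRST} W.~Chach\'olski, A.~Guidolin, I.~Ren, M.~Scolamiero and F.~Tombari, \emph{Koszul complexes and relative homological algebra of functors over posets}, arXiv:2209.05923.

\bibitem[DM]{DM} N.~Dershowitz and Z.~Manna, \emph{Proving termination with multiset orderings}, Comm. ACM 22 (1979), 465--476.

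\bibitem[EK]{EK} E.~G.~Escolar and W.~Kim, \emph{Barcoding invariants and their comparison}, arXiv:2412.04995.

\bibitem[KM]{KM} W.~Kim and F.~M\'emoli, \emph{Generalized persistence diagrams for persistence modules over posets}, J. Appl. Comput. Topol. 5 (2021), 533--581.

\end{thebibliography}

\end{document}
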